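\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}

\theoremstyle{definition}
\newtheorem*{dfn}{Definition}
\newtheorem{eje}[teo]{Example}
\newtheorem{que}[teo]{Question}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}

\DeclareMathOperator{\Zen}{Z}
\DeclareMathOperator{\cen}{C}
\DeclareMathOperator{\nor}{N}
\DeclareMathOperator{\Fit}{F}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}

\title{On core-$n$ groups and their abelian subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A group is called \emph{core-$n$} if each of its subgroups has index
at most $n$ over its normal core.  Cutolo, Khukhro, Lennox, Rinauro,
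Smith and Wiegold proved in 1997 that a locally finite core-$n$ group
has an abelian subgroup whose index is bounded by some function of
$n$.  We show that this function can be taken to be a polynomial:
every locally graded core-$n$ group has an abelian subgroup of index
at most $16n^7$.  For finite core-$p^k$ $p$-groups, $p$ odd, we obtain
the bound $p^{2kp/(p-1)}$.  If $k \leq p-2$, we obtain $p^{2k}$, which
is optimal up to a factor~$p^2$.
\end{abstract}

\section{Introduction}

Let $G$ be a group, and for $H \leq G$ let $H_G$ denote the largest
normal subgroup of $G$ contained in $H$.  By the theorem of Dedekind
and Baer, if $H = H_G$ for all $H$, then $G$ has an abelian subgroup
of index at most~$2$.  In~\cite{BLNSW95}, Buckley, Lennox, Neumann,
Smith and Wiegold showed that a locally finite group in which all the
indices $\lvert H:H_G \rvert$ are finite is abelian-by-finite, and
that these indices are then bounded.

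\begin{dfn}
  Let $n \in \N$.  A group $G$ is \emph{core-$n$} if $\lvert H:H_G
  \rvert \leq n$ for all subgroups $H$ of $G$.
\end{dfn}

Smith and Wiegold~\cite{SW96} proved that locally graded core-$n$
groups are abelian-by-finite.  Some hypothesis of this kind is needed,
because a Tarski group of exponent $p$ is core-$p$.  Subsequently
Cutolo, Khukhro, Lennox, Rinauro, Smith and Wiegold~\cite{CKLRSW97a}
established a uniform result: there is a function $f$ such that every
locally finite core-$n$ group has an abelian subgroup of index at most
$f(n)$.

This leaves the problem of how fast the best such function grows.
Precise results are available for finite $p$-groups when $n=p$.  For
$p$ odd, such a group has nilpotency class at most $3$ and an abelian
normal subgroup of index at most $p^2$, and the latter bound is
attained; see \cite{LSW95,CKLRSW97b}.  The case $p=2$ is the subject
of \cite{CSW01,Wi17}.  For general $n$ we are not aware of any earlier
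polynomial bound, even for $p$-groups.

The purpose of this paper is to prove that the growth is polynomial:
one can take
\[
  f(n) = 16\,n^7 .
\]
The main point is that the core-$n$ condition bounds the character
degrees of a $p$-group linearly in $n$.  This makes the problem
accessible to a method of Isaacs and Passman~\cite{IP65,IP68}, which
exploits the commutator pairing of a minimal non-abelian quotient.
The classification of finite simple groups is needed only for
insoluble groups, where it enters through a theorem of
Lev~\cite{Le92}.  We do not determine the optimal exponent for
arbitrary groups; our results place it between $2$ and~$7$.

\medskip

The paper is arranged as follows.  Section~\ref{sec:basic} reduces the
problem to finite groups.  Section~\ref{sec:p} deals with finite
core-$p^k$ $p$-groups.  Corollary~\ref{cor:degree} bounds their
character degrees, and Theorem~\ref{thm:p} bounds the index of an
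abelian subgroup.  In particular, the bound $p^2$ of \cite{CKLRSW97b}
extends to $p^{2k}$ for all $k \leq p-2$, though we do not claim that
our subgroup is normal.  Example~\ref{ej:lower} shows that, for every
$p$ and $k$, an index as large as $p^{2k-2}$ may be necessary.
Proposition~\ref{pro:class} gives the linear bound $4k$ for the
nilpotency class when $p$ is odd.  In Section~\ref{sec:general} we
bound the index of the Fitting subgroup and deduce our main result,
Theorem~\ref{thm:main}.

\medskip

\noindent \textit{Notation:} We put $\kappa(G) := \sup \{ \lvert H:H_G
\rvert \mid H \leq G \}$, so that $G$ is core-$n$ precisely when
$\kappa(G) \leq n$.  The least index of an abelian subgroup of $G$ is
denoted by $a(G)$.  For finite $G$ we write $b(G)$ for the largest
degree of an irreducible complex character, $\Fit(G)$ for the Fitting
subgroup and $\Phi(G)$ for the Frattini subgroup.  A group is
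\emph{locally graded} if each of its non-trivial finitely generated
subgroups has a non-trivial finite quotient.

%%%

\section{Basic properties of core-$n$ groups} \label{sec:basic}

We begin with two observations which will be used repeatedly.

\begin{lem} \label{lem:basic}
  Let $G$, $G_1$ and $G_2$ be groups.
  \begin{enumerate}
  \item[\textup{(a)}] If $S$ is a section of $G$, then $\kappa(S) \leq
    \kappa(G)$.
  \item[\textup{(b)}] If $G_1$ and $G_2$ are finite of coprime orders,
    then $\kappa(G_1 \times G_2) = \kappa(G_1)\kappa(G_2)$.
  \end{enumerate}
\end{lem}

\begin{proof}
  (a) If $H \leq K \leq G$, then $H_G \leq H_K$.  If $N
  \trianglelefteq G$ and $N \leq H$, then the core of $H/N$ in $G/N$
  is $H_G/N$.

  (b) Every subgroup of $G_1 \times G_2$ has the form $H_1 \times H_2$
  with $H_i \leq G_i$, and its core is $(H_1)_{G_1} \times
  (H_2)_{G_2}$.
\end{proof}

A standard compactness argument allows us to concentrate on finite
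groups.

\begin{pro} \label{pro:reduction}
  Let $m,n \in \N$, and let $G$ be a locally graded core-$n$ group.
  If every finite section of $G$ has an abelian subgroup of index at
  most $m$, then so does $G$.  The same holds for abelian normal
  subgroups.
\end{pro}

\begin{proof}
  By the theorem of Smith and Wiegold~\cite{SW96}, the group $G$ is
  abelian-by-finite.  Let $X$ be a finitely generated subgroup of $G$.
  Then $X$ is residually finite and has only finitely many subgroups
  $X_1, \ldots, X_r$ of index at most $m$.  Suppose that none of them
  is abelian.  Choose $1 \neq c_i \in [X_i,X_i]$ for each $i$, and a
  finite quotient of $X$ in which all the $c_i$ remain non-trivial.
  This quotient has no abelian subgroup of index at most $m$, contrary
  to the hypothesis.

  Hence the finite set $\Sigma(X)$ of homomorphisms $X \to \Sym(m)$
  for which the stabiliser in $X$ of the point $1$ is abelian is
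  non-empty.  Under restriction the sets $\Sigma(X)$ form an inverse
  system.  An element of its limit is an action of $G$ on $m$ points
  in which the stabiliser of $1$ is abelian.

  For the second assertion, let $X_1, \ldots, X_r$ be the normal
  subgroups of index at most $m$, and let $\Sigma(X)$ consist of the
  homomorphisms $X \to \Sym(m)$ with abelian kernel and image of order
  at most $m$.  The same argument applies.
\end{proof}

%%%

\section{Finite core-$p^k$ $p$-groups} \label{sec:p}

In this section $p$ is a fixed prime.  We set $\epsilon := 1$ for
$p=2$, and $\epsilon := 0$ otherwise.  The first lemma produces a
large core-free subgroup from a character of large degree.  The
induction in its proof goes back to Roquette~\cite{Ro58}; what we add
is to keep track of the orders of the kernels.

\begin{lem} \label{lem:corefree}
  Let $P$ be a finite $p$-group with a faithful irreducible character
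  $\chi$.  Then there are subgroups $L \trianglelefteq H \leq P$ such
  that
  \begin{enumerate}
  \item[\textup{(i)}] $L_P = 1$ and $\chi(1) \leq 2^\epsilon \lvert L
    \rvert$;
  \item[\textup{(ii)}] if $p$ is odd, then $H/L$ is cyclic and $\lvert
    P:H \rvert = \chi(1)$.
  \end{enumerate}
\end{lem}

\begin{proof}
  We use induction on $\lvert P \rvert$.  If all abelian normal
  subgroups of $P$ are cyclic, then either $P$ is cyclic, or $p=2$ and
  $P$ has a cyclic subgroup of index $2$; see
  \cite[Satz~III.7.6]{Hu67}.  Then $\chi(1) \leq 2^\epsilon$, and we
  take $L=1$ and $H=P$.

  Otherwise $P$ has a normal subgroup $E \cong C_p \times C_p$.  As
  $\chi$ is faithful, $\Zen(P)$ is cyclic.  Therefore $E \cap \Zen(P)
  = \langle z \rangle$ is the unique minimal normal subgroup of $P$,
  and $C := \cen_P(E)$ has index $p$ in $P$.  The centre of $C$ is not
  cyclic, so the faithful character $\chi_C$ is reducible.  Thus $\chi
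  = \theta^P$ for some $\theta \in \Irr(C)$, and $\chi(1) =
  p\,\theta(1)$.

  Put $N := \ker \theta$.  Since $\Zen(C/N)$ is cyclic, $N$ meets $E$
  non-trivially, and so $\lvert N \rvert \geq p$.  On the other hand
  $z \notin N$, because $z$ acts as a non-trivial scalar in the
  representation affording $\chi$.  Apply the induction hypothesis to
  $C/N$ and $\theta$, and let $L/N \trianglelefteq H/N$ be the
  resulting subgroups.  As $zN$ is a non-trivial central element of
  $C/N$, we have $z \notin L$ and hence $L_P = 1$.  Moreover
  \[
    \chi(1) = p\,\theta(1) \leq \lvert N \rvert \cdot 2^\epsilon
    \lvert L:N \rvert = 2^\epsilon \lvert L \rvert .
  \]
  If $p$ is odd, then $H/L$ is cyclic and $\lvert P:H \rvert = p \,
  \lvert C:H \rvert = \chi(1)$.
\end{proof}

\begin{cor} \label{cor:degree}
  Every finite $p$-group $P$ satisfies $b(P) \leq 2^\epsilon
  \kappa(P)$.
\end{cor}

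\begin{proof}
  Let $\chi \in \Irr(P)$ and apply Lemma~\ref{lem:corefree} to $P/\ker
  \chi$.  The core-free subgroup $L$ has order at most $\kappa(P/\ker
  \chi) \leq \kappa(P)$.
\end{proof}

The quaternion group of order $8$ shows that the factor $2^\epsilon$
is needed.

Isaacs and Passman proved that $a(P) \leq b(P)^4$ for every finite
$p$-group $P$; see \cite{IP65,IP68} and \cite[Chapter~12]{Is76}.  This
is enough for Theorem~\ref{thm:main}.  To come close to the optimal
index we need to know how their argument depends on $p$, so we give it
in full.  It rests on a fact from linear algebra.

\begin{lem} \label{lem:pencil}
  Let $\beta$ and $\omega$ be alternating forms on a
  finite-dimensional $\F_p$-vector space, and let $2m$ be the rank of
  $\omega$.  Then there exists $j \in \F_p$ such that $\beta +
  j\omega$ has rank at least $2(m - \lfloor m/p \rfloor)$.
\end{lem}

\begin{proof}
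  Restriction to a subspace does not increase ranks.  Passing to a
  complement of the radical of $\omega$, we may therefore assume that
  $\omega$ is non-degenerate.  Write $\beta(x,y) = \omega(\varphi
  x,y)$ for an endomorphism $\varphi$.  The radical of $\beta +
  j\omega$ is the eigenspace $\ker(\varphi + j)$.  These $p$
  eigenspaces have even dimensions, and their sum is direct.  Hence
  one of them has dimension at most $2\lfloor m/p \rfloor$.
\end{proof}

\begin{pro} \label{pro:descent}
  Let $P$ be a non-abelian finite $p$-group.  Then there exist $r \geq
  1$ and a normal subgroup $Z$ of index $p^{2r}$ in $P$ such that
  \[
    b(P) \geq p^{\,r - \lfloor r/p \rfloor} \, b(Z).
  \]
\end{pro}

\begin{proof}
  Choose $K \trianglelefteq P$ maximal subject to $P/K$ being
  non-abelian.  The derived subgroup of $P/K$ is then its unique
  minimal normal subgroup, so it is central of order $p$.  It follows
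  that $Z/K := \Zen(P/K)$ is cyclic and that $P/Z$ is elementary
  abelian.  Let $\lambda$ be a linear character of $Z$ with kernel
  $K$.  It is $P$-invariant.  Identifying the group of $p$th roots of
  unity with $\F_p$, we obtain a non-degenerate alternating form
  \[
    \omega(xZ,yZ) := \lambda([x,y])^{-1}
  \]
  on $P/Z$.  In particular, $\lvert P:Z \rvert = p^{2r}$ for some $r
  \geq 1$.

  Let $\theta \in \Irr(Z)$ have degree $b(Z)$, let $T$ be its inertia
  group in $P$, and write $\lvert P:T \rvert = p^c$.  For every
  integer $j$ the character $\theta\lambda^j$ is irreducible, and its
  inertia group is again $T$.  The restriction of $\omega$ to $T/Z$
  has rank $2m$, where
  \begin{equation} \label{eq:m}
    r - c \leq m \leq r .
  \end{equation}

  We recall some Clifford theory; see \cite[Chapter~11]{Is76}.  A
  representation affording $\theta$ extends to a projective
  representation $\rho$ of $T$ whose factor set $\alpha$ is inflated
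  from $T/Z$.  The rule $\beta(x,y) := \alpha(x,y)/\alpha(y,x)$
  defines an alternating form on $T/Z$, of rank $2s$, say.  The
  irreducible projective representations of the abelian group $T/Z$
  with factor set $\alpha^{-1}$ have degree $p^s$.  Hence the
  irreducible characters of $T$ lying over $\theta$ have degree $p^s
  \theta(1)$, and they induce irreducibly to~$P$.

  In the same way $\lambda$ extends to a projective representation
  $\mu$ of $T$ of degree $1$.  The associated form is $(x,y) \mapsto
  \mu(yx)/\mu(xy) = \lambda([x,y])^{-1}$, that is, the restriction of
  $\omega$.  Since $\rho\mu^j$ extends a representation affording
  $\theta\lambda^j$, the form associated to $\theta\lambda^j$ is
  $\beta + j\omega$.  Choosing $j$ as in Lemma~\ref{lem:pencil}, we
  find an irreducible character of $P$ of degree at least
  \[
    p^{\,c + m - \lfloor m/p \rfloor} \, \theta(1).
  \]
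  By \eqref{eq:m}, the exponent is at least $r - \lfloor r/p \rfloor$.
\end{proof}

We can now bound the index of an abelian subgroup.

\begin{teo} \label{thm:p}
  Let $P$ be a finite core-$p^k$ $p$-group, where $k \geq 0$.  Then
  \[
    a(P) \leq p^{\,2p(k+\epsilon)/(p-1)} .
  \]
  If $p$ is odd and $k \leq p-2$, then $a(P) \leq p^{2k}$.
\end{teo}

\begin{proof}
  Write $b(P) = p^e$.  By Corollary~\ref{cor:degree} we have $e \leq k
  + \epsilon$.  So it suffices to prove that $a(P) \leq
  p^{2pe/(p-1)}$, and that $a(P) \leq p^{2e}$ whenever $e \leq p-2$.

  We use induction on $\lvert P \rvert$, the abelian case being
  trivial.  Take $r$ and $Z$ as in Proposition~\ref{pro:descent}, and
  put $t := r - \lfloor r/p \rfloor$.  Then
  \[
    a(P) \leq p^{2r} a(Z) \qquad \text{and} \qquad b(Z) \leq p^{e-t}.
  \]
  As $r \leq pt/(p-1)$, the first claim follows.  Now let $e \leq
  p-2$.  If $r \geq p$, then $t \geq p-1 > e$, which is impossible.
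  Hence $t=r$, and induction gives $a(P) \leq p^{2r} p^{2(e-r)} =
  p^{2e}$.
\end{proof}

The following groups show that the second bound is optimal up to a
factor $p^2$.  For $p=2$ they are among Higman's Suzuki $2$-groups
\cite{Hi63}.

\begin{eje} \label{ej:lower}
  Let $k \geq 2$, and let $\F$ be the field with $p^{2k-1}$ elements.
  Define a group structure on $P := \F \times \F$ by
  \[
    (x,u)(y,v) = (x+y,\, u+v+xy^p).
  \]
  We claim that $P$ is core-$p^k$ and that $a(P) = p^{2k-2}$.

  The subgroup $Z := \{0\} \times \F$ is central, and the commutator
  of $(x,u)$ and $(y,v)$ is $(0, xy^p - x^p y)$.  It is trivial
  precisely when $x$ and $y$ are linearly dependent over $\F_p$.  Thus
  the maximal abelian subgroups are the preimages of the subgroups of
  order $p$ in $P/Z$, and $a(P) = p^{2k-2}$.

  Let $H \leq P$.  If $Z \leq H$, then $H$ is normal.  Otherwise there
  is $c \in \F \setminus \{0\}$ such that $\Tr(cu) = 0$ for all $(0,u)
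  \in H$, where $\Tr$ is the trace to $\F_p$.  The image $U$ of $H$ in
  $P/Z \cong \F$ is then totally isotropic for the alternating form
  \[
    (x,y) \mapsto \Tr\bigl(c(xy^p - x^p y)\bigr) = \Tr\bigl((cx - c^p
    x^{p^2})\,y^p\bigr).
  \]
  The radical of this form consists of the solutions of $cx = c^p
  x^{p^2}$.  The quotient of two non-zero solutions lies in $\F \cap
  \F_{p^2} = \F_p$, so the radical has dimension at most $1$.
  Therefore $\dim U \leq k$.  As $H \cap Z$ is normal in $P$, we
  conclude that $\lvert H:H_P \rvert \leq \lvert U \rvert \leq p^k$.
\end{eje}

\begin{que}
  Does $a(P) \leq p^{2k}$ hold for all finite core-$p^k$ $p$-groups
  $P$ of odd order, without any restriction on $k$?
\end{que}

Lemma~\ref{lem:corefree} also controls the nilpotency class.

\begin{pro} \label{pro:class}
  Let $p$ be odd and $k \geq 1$.  Then every finite core-$p^k$
  $p$-group $P$ has nilpotency class at most $4k$.
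\end{pro}

\begin{proof}
  The kernels of the irreducible characters of $P$ intersect
  trivially, so we may assume that $P$ has a faithful irreducible
  character $\chi$.  Take $L \trianglelefteq H$ as in
  Lemma~\ref{lem:corefree}, and write $H = L\langle x \rangle$.  From
  $\lvert P:H \rvert = \chi(1) \leq \lvert L \rvert \leq p^k$ we get
  $\lvert P:\langle x \rangle \rvert \leq p^{2k}$.  Hence the cyclic
  normal subgroup $C := \langle x \rangle_P$ has index at most
  $p^{3k}$, and $\gamma_{3k}(P) \leq C$.

  The irreducible constituents of $\chi_C$ are conjugate, so they have
  the same kernel and are faithful.  Their inertia group is therefore
  $\cen_P(C)$, and Clifford's theorem gives $\lvert P:\cen_P(C) \rvert
  \leq \chi(1) \leq p^k$.  Since $p$ is odd, a group of order $p^s$ of
  automorphisms of $C$ acts trivially modulo the subgroup of order
  $p^s$ in $C$.  Thus $\lvert [C,P] \rvert \leq p^k$.  As
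  $\gamma_{3k+1}(P) \leq [C,P]$, it follows that $\gamma_{4k+1}(P) =
  1$.
\end{proof}

A linear bound is the best one can have: the semidirect product
$C_{p^k} \ltimes C_{p^{k+1}}$ with faithful action is core-$p^k$ and
has class $k+1$.  For $p=2$ there is no bound, because dihedral groups
are core-$2$.

%%%

\section{Locally graded core-$n$ groups} \label{sec:general}

It remains to bound the index of the Fitting subgroup.  For insoluble
groups we use the theorem of Lev~\cite{Le92} that every finite group
$S$ of composite order has a proper subgroup of order at least $\lvert
S \rvert^{1/2}$.

\begin{pro} \label{pro:fitting}
  Let $G$ be a finite core-$n$ group.  Then $\lvert G:\Fit(G) \rvert
  \leq n^3$.  If $G$ is soluble, then $\lvert G:\Fit(G) \rvert \leq
  n$.
\end{pro}

\begin{proof}
  Since $\Fit(G/\Phi(G)) = \Fit(G)/\Phi(G)$, we may assume that
  $\Phi(G) = 1$.  By results of Gasch\"utz, $\Fit(G)$ is then abelian
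  and has a complement $H$ in $G$; see \cite[Kapitel~III, \S 4]{Hu67}.
  We have to bound $\lvert H \rvert$.  The normal subgroup $C := H_G$
  meets $\Fit(G)$ trivially, so $\Fit(C) = 1$.  If $C=1$, and in
  particular if $G$ is soluble, then $\lvert H \rvert \leq n$.

  Suppose that $C \neq 1$.  The socle of $C$ is a direct product $T =
  S_1 \times \cdots \times S_r$ of non-abelian simple groups, and it
  is normal in $G$.  Every non-trivial normal subgroup of $G$
  contained in $H$ is normal in $C$, and hence contains some $S_i$.
  Consequently a subgroup of $H$ which contains none of the $S_i$ is
  core-free in $G$ and has order at most $n$.  We apply this twice.

  First choose proper subgroups $M_i < S_i$ with $\lvert M_i \rvert^2
  \geq \lvert S_i \rvert$.  Then $M_1 \times \cdots \times M_r$ has
  order at most $n$, and so $\lvert T \rvert \leq n^2$.

  Next let $Q_i$ be a Sylow subgroup of $S_i$ for the largest prime
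  dividing $\lvert S_i \rvert$, and put $Q := Q_1 \times \cdots \times
  Q_r$.  Every $H$-conjugate of $Q$ is conjugate to $Q$ in $T$, so
  that $H = T \nor_H(Q)$.  No $S_i$ normalises $Q$, because $Q \cap
  S_i = Q_i$ is not normal in $S_i$.  Hence $\lvert H:T \rvert \leq
  \lvert \nor_H(Q) \rvert \leq n$.  Altogether $\lvert H \rvert \leq
  n^3$.
\end{proof}

The bound for soluble groups is attained by the Frobenius groups $C_n
\ltimes C_q$, where $q$ is a prime with $q \equiv 1 \pmod n$.  We come
to the main result of the paper.

\begin{teo} \label{thm:main}
  Let $G$ be a locally graded core-$n$ group.  Then $G$ has an abelian
  subgroup of index at most $16n^7$, and an abelian normal subgroup of
  index at most $256n^{11}$.  Furthermore,
  \begin{enumerate}
  \item[\textup{(1)}] if $G$ is locally soluble, then $a(G) \leq
    16n^5$;
  \item[\textup{(2)}] if $G$ is locally nilpotent, then $a(G) \leq
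    16n^4$.
  \end{enumerate}
\end{teo}

\begin{proof}
  By Lemma~\ref{lem:basic} and Proposition~\ref{pro:reduction}, we may
  assume that $G$ is finite.  Write $F := \Fit(G)$ as the direct
  product of its Sylow subgroups $F_p$, and put $n_p := \kappa(F_p)$.
  Lemma~\ref{lem:basic} gives $\prod_p n_p = \kappa(F) \leq n$.  By
  Theorem~\ref{thm:p} we have $a(F_2) \leq (2n_2)^4$, and $a(F_p) \leq
  n_p^3$ for odd $p$.  Hence
  \[
    a(F) \leq \prod_p a(F_p) \leq 16 n^4 .
  \]
  This proves (2).  Since $a(G) \leq \lvert G:F \rvert \, a(F)$,
  Proposition~\ref{pro:fitting} yields (1) and the general bound $a(G)
  \leq 16n^7$.

  Finally, by the theorem of Chermak and Delgado~\cite{CD89}, a finite
  group with an abelian subgroup of index $m$ has a characteristic
  abelian subgroup of index at most $m^2$.  Applied to $F$, this gives
  an abelian normal subgroup of $G$ of index at most $n^3 (16n^4)^2 =
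  256n^{11}$.
\end{proof}

By Example~\ref{ej:lower}, no bound of the form $a(G) \leq C n^c$ can
hold with $c<2$, even for $p$-groups of class $2$ with $p$ fixed.  We
close with

\begin{que}
  Is there a constant $C$ such that $a(G) \leq C n^2$ for every finite
  core-$n$ group $G$?
\end{que}

%%%%%

\begin{thebibliography}{99}

\bibitem{BLNSW95} J.~T.~Buckley, J.~C.~Lennox, B.~H.~Neumann, H.~Smith
  and J.~Wiegold, Groups with all subgroups normal-by-finite,
  \emph{J. Austral. Math. Soc. Ser. A} \textbf{59} (1995).

\bibitem{CD89} A.~Chermak and A.~Delgado, A measuring argument for
  finite groups, \emph{Proc. Amer. Math. Soc.} \textbf{107} (1989).

\bibitem{CKLRSW97a} G.~Cutolo, E.~I.~Khukhro, J.~C.~Lennox,
  S.~Rinauro, H.~Smith and J.~Wiegold, Locally finite groups all of
  whose subgroups are boundedly finite over their cores,
  \emph{Bull. London Math. Soc.} \textbf{29} (1997).

\bibitem{CKLRSW97b} G.~Cutolo, E.~I.~Khukhro, J.~C.~Lennox,
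  S.~Rinauro, H.~Smith and J.~Wiegold, Finite core-$p$ $p$-groups,
  \emph{J. Algebra} \textbf{188} (1997).

\bibitem{CSW01} G.~Cutolo, H.~Smith and J.~Wiegold, On core-$2$
  groups, \emph{J. Algebra} \textbf{237} (2001).

\bibitem{Hi63} G.~Higman, Suzuki $2$-groups, \emph{Illinois J. Math.}
  \textbf{7} (1963).

\bibitem{Hu67} B.~Huppert, \emph{Endliche Gruppen I}, Springer,
  Berlin, 1967.

\bibitem{Is76} I.~M.~Isaacs, \emph{Character theory of finite groups},
  Academic Press, New York, 1976.

\bibitem{IP65} I.~M.~Isaacs and D.~S.~Passman, A characterization of
  groups in terms of the degrees of their characters, \emph{Pacific
    J. Math.} \textbf{15} (1965).

\bibitem{IP68} I.~M.~Isaacs and D.~S.~Passman, A characterization of
  groups in terms of the degrees of their characters II, \emph{Pacific
    J. Math.} \textbf{24} (1968).

\bibitem{LSW95} J.~C.~Lennox, H.~Smith and J.~Wiegold, Finite
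  $p$-groups in which subgroups have large cores, in: \emph{Infinite
    groups 1994 (Ravello)}, de Gruyter, Berlin, 1996.

\bibitem{Le92} A.~Lev, On large subgroups of finite groups,
  \emph{J. Algebra} \textbf{152} (1992).

\bibitem{Ro58} P.~Roquette, Realisierung von Darstellungen endlicher
  nilpotenter Gruppen, \emph{Arch. Math.} \textbf{9} (1958).

\bibitem{SW96} H.~Smith and J.~Wiegold, Locally graded groups with all
  subgroups normal-by-finite, \emph{J. Austral. Math. Soc. Ser. A}
  \textbf{60} (1996).

\bibitem{Wi17} B.~Wilkens, More on core-$2$ $2$-groups, \emph{J. Group
    Theory} \textbf{20} (2017).

\end{thebibliography}

\end{document}
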